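\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}

\begin{document}

\title[Separation of variables]
{Separation of variables for the spin chain\\ of the elliptic modular double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We separate the variables in the periodic XYZ chain whose $N\geq2$ sites carry
infinite-dimensional representations of the elliptic modular double with
arbitrary real spins and inhomogeneities. The separating operator has an
explicit elliptic hypergeometric kernel, and for two sites it reduces to the
elliptic Fourier transformation. We prove that it preserves the scalar product
and turns the eigenfunctions of the chain into products of functions of one
variable. This gives an orthonormal eigenbasis that is in one-to-one
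correspondence with the holomorphic solutions of the Baxter equation, an
integral formula for each basis vector, and determinant formulas for the matrix
elements of a spin variable. The homogeneous case yields the eigenvectors of the
Bazhanov--Sergeev lattice model.
\end{abstract}

\maketitle
\tableofcontents

\section{An elliptic spin chain}

Separation of variables for quantum spin chains goes back to Sklyanin
\cite{Skl}. Its aim is a norm-preserving transformation after which the
eigenfunctions of the transfer matrix become products of solutions of the Baxter
equation. For infinite-dimensional local spaces, such transformations were found
for the Toda chain \cite{KL}, the $SL(2,\C)$ magnet \cite{DKM}, and the XXZ
magnet of Faddeev's modular double \cite{BT}. Their unitarity was proved in
\cite{Koz,Man,DKoM}. At the elliptic level, the variables have been separated in
the Gaudin model \cite{ST} and, for suitable boundary conditions, in chains of
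finite-dimensional representations \cite{FS,NT}.

The chain at the top of this hierarchy is built on the elliptic modular double
\cite{Spi08}, a pair of Sklyanin algebras with interchanged nomes. Derkachov and
Spiridonov constructed its intertwiner and R-operator \cite{DS1} and its
finite-dimensional representations \cite{DS2}. Baxter operators for the chain
were obtained in \cite{Zab,CDKK}, and the kernel of the intertwiner is the
Boltzmann weight of the Bazhanov--Sergeev model \cite{BS}. The usual starting
point for separation is absent here, because an off-diagonal entry of the
eight-vertex monodromy matrix does not form a commuting family. To our
knowledge, no separating operator for this chain has been found. We construct one
and use it to find the eigenfunctions.

Throughout, either $0<p\leq q<1$, or $p=\bar q$ with $0<|q|<1$. We put
$r=\sqrt{pq}>0$, fix $\sqrt q$, and set $\sqrt p=r/\sqrt q$. Let
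$$
(z;p,q)_\infty=\prod_{j,k\geq0}(1-zp^jq^k),\qquad
\Gamma(z)=\frac{(pq/z;p,q)_\infty}{(z;p,q)_\infty},
$$
and let $(z;p)_\infty=(z;p,0)_\infty$ and
$\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. Several arguments or signs $\pm$
denote products. We have
$$
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(z,pq/z)=1,\qquad
\Gamma(z^{\pm1})^{-1}=\theta(z;p)\theta(z^{-1};q).
$$
Moreover, $\overline{\Gamma(z)}=\Gamma(\bar z)$, so that $|\Gamma(rz)|=1$ on the
unit circle $\T$. The space $\HH$ of one site consists of the functions
$f(x)=f(1/x)$ on $\T$ that are square integrable for the positive measure
$$
d\mu(x)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(x^{\pm2})}\,\frac{dx}{2\pi\ii x}.
$$
We write $K_c(x,y)=\Gamma(cx^{\pm1}y^{\pm1})$. The operator $\mathrm M_c$ with
the kernel $K_c(x,y)/\Gamma(c^2)$ is the elliptic Fourier transformation. It is
the intertwiner $\mathrm M(g)$ of \cite{DS1,DS2} with $c=e^{-2\pi\ii g}$.

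The chain has $N\geq2$ variables $x_j$ and $2N$ arbitrary parameters
$a_j,b_j\in\T$, with indices taken modulo $N$. We put $A=\prod_ja_jb_j$, fix
$\sqrt A$, and denote the numbers $a_j^2,b_j^2$ by $\gamma_1,\dots,\gamma_{2N}$.
The spectral parameter is used in three forms: $\zeta$, $z=\zeta^2$, and
$t=\sqrt r\,\zeta$.

The function $\langle X|Y\rangle=Y^{-1}\theta(YX^{\pm1};p)$ is antisymmetric and
unchanged by $X\to1/X$. By the addition formula for theta functions, it is the
determinant of two vectors $|X\rangle,|Y\rangle\in\C^2$. Let $D_j$ be the shift
$x_j\to\sqrt q\,x_j$, and set
$$
\mathrm L_j=\sum_{\epsilon=\pm1}\frac{x_j^{-\epsilon}}{\theta(x_j^{2\epsilon};p)}\,
|Y_jx_j^{\epsilon}\rangle\langle X_jx_j^{\epsilon}|\,D_j^{\epsilon},\qquad
X_j=\frac{\sqrt q\,a_{j+1}}{t},\quad Y_j=\frac{t}{\sqrt p\,b_j}.
$$
Up to normalization, this is the factored Sklyanin L-operator \cite{KZ} in the
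form $\sigma_3\mathrm L$ used for the modular double in \cite{DS1}. The real spin
$g_j$ is given by $e^{-2\pi\ii g_j}=a_{j+1}/b_j$, and $a_{j+1}b_j$ is the
inhomogeneity. We define the transfer matrix by
$\operatorname{tr}\mathrm L_1\cdots\mathrm L_N=\prod_j(-X_j)\,\mathrm T(z)$,
which gives
\begin{equation}\label{T}
\mathrm T(z)=\sum_{\epsilon\in\{\pm1\}^N}\prod_{j=1}^N
\frac{\theta\big(\frac{ra_j}{b_j}x_{j-1}^{\epsilon_{j-1}}x_j^{\epsilon_j},\,
\frac{z}{a_jb_j}x_{j-1}^{-\epsilon_{j-1}}x_j^{\epsilon_j};p\big)}
{\theta(x_j^{2\epsilon_j};p)}\;D_1^{\epsilon_1}\cdots D_N^{\epsilon_N}.
\end{equation}
As functions of $z$, the coefficients lie in the $N$-dimensional space $\Theta$
of holomorphic functions on $\C^*$ with $\tau(pz)=A(-z)^{-N}\tau(z)$.

We need the products
\begin{gather*}
G_+(z)=\prod_{k=1}^{2N}(rz/\gamma_k;p,q)_\infty,\qquad
G_-(z)=\prod_{k=1}^{2N}(r\gamma_k/z;p,q)_\infty,\\
\Delta_+(z)=\prod_{k=1}^{2N}(rz/\gamma_k;p)_\infty,\qquad
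\Delta_-(z)=\frac{(-z)^N}{A}\prod_{k=1}^{2N}(r\gamma_k/z;p)_\infty .
\end{gather*}
By a {\em Baxter function} we mean an even or odd holomorphic function
$E\not\equiv0$ on $\C^*$ that satisfies, for some $\tau\in\Theta$,
\begin{equation}\label{Bax}
\tau(z)E(\zeta)=\Delta_+(z)E(\sqrt q\,\zeta)+\Delta_-(z)E(\zeta/\sqrt q).
\end{equation}
The separated variables will be $\zeta_1,\dots,\zeta_N\in\T$. Their product
is tied to the variable $x_0=x_N$ of the chain, and their measure is explicit:
\begin{equation}\label{sigma}
\begin{gathered}
z_j=\zeta_j^2,\qquad x_0=\zeta_1\cdots\zeta_N/\sqrt A,\\
d\sigma=\frac{(p;p)_\infty^N(q;q)_\infty^N}
{2\,N!\,\Gamma(x_0^{\pm2})\prod_{i\neq j}\Gamma(z_i/z_j)}
\prod_{j=1}^N\frac{d\zeta_j}{2\pi\ii\zeta_j}.
\end{gathered}
\end{equation}
In Secs. 2 and 3 we define an integral operator $\mathrm S$. Our main result
consists of the following three statements.

\smallskip
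(A) {\em The operator $\mathrm S$ is an isometry of $\HH^{\otimes N}$ into
$L^2(\T^N,\sigma)$. For each fixed $x_0\in\T$, it is a unitary map from the
functions of $x_1,\dots,x_{N-1}$ onto the symmetric functions of $z_1,\dots,z_N$
with $z_1\cdots z_N=Ax_0^2$.}

\smallskip
(B) {\em The space $\HH^{\otimes N}$ has an orthonormal basis $\{\psi_E\}$
labeled by all Baxter functions $E$, taken up to constant factors. The $\psi_E$
are holomorphic for $\sqrt r<|x_j|<1/\sqrt r$ and satisfy
$\mathrm T(z)\psi_E=\tau(z)\psi_E$. Different basis vectors have different
eigenvalues $\tau$.}

\smallskip
(C) {\em For every $E$ there is a constant $c_E\neq0$ such that}
\begin{equation}\label{fact}
(\mathrm S\psi_E)(\zeta_1,\dots,\zeta_N)=c_E\prod_{j=1}^N\frac{E(\zeta_j)}{G_+(z_j)}.
\end{equation}

If $|p|=|q|$, the shifts in \eqref{T} move $\T^N$ to the boundary of the domain
in (B). The eigenvalue equation then holds at generic points, to which $\psi_E$
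continues analytically.

\section{A separating kernel}

For $Z\in\C^*$, let $\T_n(Z)$ be the set of $z\in\C^n$ with
$|z_1|=\dots=|z_n|$ and $z_1\cdots z_n=Z$. The symbol $\int_Z$ denotes
integration over this set. We use the measure
$$
d\mu_n(z)=\frac{(p;p)_\infty^{n-1}(q;q)_\infty^{n-1}}
{n!\,\prod_{i\neq j}\Gamma(z_i/z_j)}\,dz,
$$
where $dz$ is the invariant probability measure. The symmetric square integrable
functions form the space $\HH_n(Z)$. Rescaling of $z$ identifies these spaces
unitarily for nearby values of $Z$.

We rely on three known identities. The first two evaluate and transform
$$
I=\int_Z\prod_{j=1}^n\prod_{i}\Gamma(\alpha_i/z_j,\beta_iz_j)\,d\mu_n(z),\qquad
|\alpha_i|<|Z|^{1/n}<|\beta_i|^{-1}.
$$
Put $\alpha=\prod_i\alpha_i$ and $\beta=\prod_i\beta_i$. If $i=1,\dots,n+1$ and
$\alpha\beta=pq$, then
\begin{equation}\label{beta}
I=\prod_{i,k}\Gamma(\alpha_i\beta_k)\prod_i
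\Gamma\Big(\frac{\alpha}{\alpha_iZ},\frac{\beta Z}{\beta_i}\Big).
\end{equation}
If $i=1,\dots,n+2$, $\alpha\beta=p^2q^2$, and $\omega^2=\alpha/Z$, then
\begin{equation}\label{rains}
I=\prod_{i,k}\Gamma(\alpha_i\beta_k)\int_\T\prod_i
\Gamma\Big(\frac{\omega x^{\pm1}}{\alpha_i},\frac{pq\,x^{\pm1}}{\omega\beta_i}\Big)d\mu(x),
\end{equation}
provided that $|\omega/\alpha_i|<1$ and $|pq/\omega\beta_i|<1$. Both were proved
by Rains \cite[Sec. 4]{Rai}; formula \eqref{beta} had been proposed in
\cite{Spi03}. The third identity \cite{Spi03} concerns the integral
$V(\alpha_1,\dots,\alpha_8)=\int_\T\prod_i\Gamma(\alpha_ix^{\pm1})\,d\mu(x)$ with
$\prod_i\alpha_i=p^2q^2$. If $\omega^2=pq/\alpha_1\alpha_2\alpha_3\alpha_4$ and
the arguments of $V$ on both sides lie in the unit disc, then
\begin{equation}\label{E7}
V(\alpha_1,\dots,\alpha_8)=\prod_{i<k\leq4}\Gamma(\alpha_i\alpha_k,\alpha_{i+4}\alpha_{k+4})\,
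V\Big(\omega\alpha_1,\dots,\omega\alpha_4,\frac{\alpha_5}{\omega},\dots,\frac{\alpha_8}{\omega}\Big).
\end{equation}

We define the kernel by a recursion of Mellin--Barnes type, a device used for the
Toda chain in \cite{KL}. The role of Gustafson's integrals in the rational case
\cite{DM}, and the appearance of both $SU(2)^{N-1}$ and $SU(N)$ symmetries in the
gauge theories of \cite{RS}, also served as a guide.

Fix $c_1,c_2,\ldots\in\T$, $x_1,x_2,\ldots\in\T$, and $l$ with $1<|l|<1/r$. For
$z\in(\C^*)^n$ with the product $Z$, we call
$$
m=Z/(l\,c_1\cdots c_{2n-2})
$$
the {\em end parameter} of $z$. Put $\Psi_1(z)=\Gamma(rl^2/z)$. For $n\geq2$, set
\begin{multline}\label{Psi}
\Psi_n(z)=\Gamma\Big(\frac{rax^{\pm1}}{m}\Big)
\prod_{i=1}^n\Gamma\Big(\frac{rz_i}{a^2},\frac{\xi}{z_i}\Big)\\
\times\int_W\prod_{j=1}^{n-1}
\frac{\Gamma(rw_j/b^2)\prod_{i=1}^n\Gamma(z_i/w_j)}{\Gamma(\xi/w_j)}\,
\Psi_{n-1}(w)\,d\mu_{n-1}(w),
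\end{multline}
where
$$
x=x_{n-1},\quad b=c_{2n-3},\quad a=c_{2n-2},\quad \xi=amx,\quad
W=l\,c_1\cdots c_{2n-3}\,x.
$$
Note that $W\xi=x^2Z$ and that the end parameter of $w$ is $bx$. By induction,
$\Psi_n$ is symmetric and holomorphic in the domain
$$
\mathcal D_n:\qquad r<|m|<|z_i|<|l|^{1/(n-1)},
$$
and it is continuous in $x_1,\dots,x_{n-1}$ and $l$. For example,
\begin{equation}\label{Psi2}
\Psi_2(z)=\frac{\Gamma(rlx^{\pm1}/b,\,rax^{\pm1}/m)}{\Gamma(am/lb)}
\prod_{i=1}^2\Gamma\Big(\frac{rz_i}{a^2},\frac{z_ix^{\pm1}}{lb}\Big).
\end{equation}
Apart from factors depending on $x$ or on $z$ alone, this is the kernel of
$\mathrm M_c$ with $c^2=am/lb$.

The end parameter can be changed by an integral operator. Let $n\geq2$, let
$\T_n(V)\subset\mathcal D_n$ have the end parameter $m$, and let
$z\in\mathcal D_n$ have the end parameter $m'$. If
$|z_i|<|V|^{1/n}<|mm'|/r$, then
\begin{equation}\label{move}
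\Gamma\Big(\frac{m'}{m}\Big)\prod_{i}\Gamma\Big(\frac{rz_i}{mm'}\Big)\Psi_n(z)
=\int_V\prod_{i,j}\Gamma\Big(\frac{z_i}{v_j}\Big)
\prod_j\Gamma\Big(\frac{rv_j}{mm'}\Big)\Psi_n(v)\,d\mu_n(v).
\end{equation}
To prove this, we insert \eqref{Psi} for $\Psi_n(v)$ and integrate over $v$
first. Formula \eqref{beta} applies with
$$
(\alpha_i)=(z_1,\dots,z_n,\xi),\qquad
(\beta_i)=(w_1^{-1},\dots,w_{n-1}^{-1},r/a^2,r/mm').
$$
With $\xi'=am'x$, we have $\alpha/V=\xi'$ and $\beta V=pq/\xi'$. The integral
over $v$ is therefore
\begin{multline*}
\Gamma\Big(\frac{m'}{m},\frac{rmx^{\pm1}}{a},\frac{rax^{\pm1}}{m'}\Big)
\prod_i\Gamma\Big(\frac{rz_i}{a^2},\frac{rz_i}{mm'},\frac{\xi'}{z_i}\Big)
\prod_{i,j}\Gamma\Big(\frac{z_i}{w_j}\Big)
\prod_j\frac{\Gamma(\xi/w_j)}{\Gamma(\xi'/w_j)}.
\end{multline*}
Since $\Gamma(rmx^{\pm1}/a)\Gamma(rax^{\pm1}/m)=1$, the remaining integral over
$w$ is the left-hand side of \eqref{move}.

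We now take $(c_1,\dots,c_{2n-2})=(b_1,a_2,b_2,\dots,b_{n-1},a_n)$, $l=a_1x_0$,
and $m=b_nx_n$, treating $x_0$ and $x_n$ as independent. Then $Z=x_0x_nA_n$,
where $A_n=\prod_{j\leq n}a_jb_j$. For $|x_0|>1\geq|x_n|$, both close to $1$, we
define $\mathrm S_n(x_0,x_n):\HH^{\otimes(n-1)}\to\HH_n(Z)$ by
\begin{equation}\label{Sn}
[\mathrm S_n(x_0,x_n)\phi](z)=\prod_{i=1}^n\Gamma\Big(\frac{rz_i}{b_n^2}\Big)
\int_{\T^{n-1}}\Psi_n(z)\,\phi(x_1,\dots,x_{n-1})\prod_{j=1}^{n-1}d\mu(x_j).
\end{equation}
In particular, $\mathrm S_1$ is the number $\Gamma(ra_1x_0x_1^{\pm1}/b_1)$.

\section{Unitarity of the separating operator}

We show that {\em $\mathrm S_n(x_0,x_n)$ extends to $|x_0|=1$ as a strongly
continuous family, and that it is unitary for $x_0,x_n\in\T$.} The kernels become
singular in this limit. We control them by comparison with the case $p=q=0$,
which is marked by a superscript $0$.

The function $\Gamma^\circ(z)=(1-z)\Gamma(z)$ is holomorphic and nonzero near
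$\T$, and $\Gamma^\circ(1)^{-1}=(p;p)_\infty(q;q)_\infty$. Thus
$d\mu=\varrho\,d\mu^0$ and $d\mu_n=\varrho_n\,d\mu_n^0$ with the smooth positive
densities
$$
\varrho(x)=\frac{1}{\Gamma^\circ(1,x^{\pm2})},\qquad
\varrho_n(z)=\frac{\Gamma^\circ(1)}{\prod_{i,j}\Gamma^\circ(z_i/z_j)}.
$$
The characters $\chi_k(x)=(x^{k+1}-x^{-k-1})/(x-x^{-1})$ form an orthonormal
basis of $\HH^0$. For $|Z|=1$, the Schur functions $s_\nu(z)$ with $\nu_n=0$ form
an orthonormal basis of $\HH^0_n(Z)$.

Let $\mathrm B$ be a bounded operator between spaces of symmetric functions on
tori, and let $h(z,w)$ be smooth and symmetric in each group of variables. The
symmetrized Fourier series gives $h=\sum_kf_k(z)g_k(w)$ with
$\sum_k\|f_k\|_\infty\|g_k\|_\infty\leq C\|h\|_{C^d}$, where $C$ and $d$ depend
only on the tori. Put $h\bullet\mathrm B=\sum_kf_k\mathrm Bg_k$. Its distribution
kernel is $h$ times that of $\mathrm B$, and
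\begin{equation}\label{mult}
\|h\bullet\mathrm B\|\leq C\|h\|_{C^d}\|\mathrm B\|.
\end{equation}
If $h$ varies continuously in $C^d$ and $\mathrm B$ varies boundedly and strongly
continuously, then $h\bullet\mathrm B$ is strongly continuous.

We apply this to two operators. The first is the $A_{n-1}$ elliptic Fourier
transformation $\mathrm F:\HH_n(V)\to\HH_n(Z)$ of \cite{SW}, with the kernel
$\prod_{i,j}\Gamma(z_i/v_j)/\Gamma(Z/V)$ for $|Z|<|V|$. By the Cauchy identity,
$\mathrm F^0s_\nu=s_\nu$ for $\nu_n=0$. After rescaling to the unit torus,
$\mathrm F^0$ is diagonal with entries of modulus $|Z/V|^{|\nu|/n}$. Moreover,
$$
\mathrm F=h_{\mathrm F}\bullet\mathrm F^0,\qquad
h_{\mathrm F}(z,v)=\varrho_n(v)\,\frac{\prod_{i,j}\Gamma^\circ(z_i/v_j)}{\Gamma^\circ(Z/V)},
\qquad h_{\mathrm F}(v,v)=1.
$$
Hence $\mathrm F$ extends strongly continuously to $|Z|=|V|$, and it is the
identity for $Z=V$. The case $n=2$ is the operator $\mathrm M_c$.

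The second operator performs one step of \eqref{Psi}. Let $n\geq2$,
$\kappa=x_0A_{n-1}$, $W=\kappa x$, and $\xi=xZ/\kappa$. Let $\mathcal K$ be the
direct integral of the spaces $\HH_{n-1}(\kappa x)$ over $x\in\T$ with the measure
$\mu$; no symmetry in $x$ is imposed. Define $\mathrm G:\mathcal K\to\HH_n(Z)$ by
$$
(\mathrm Gf)(z)=\int_\T\int_W
\frac{\prod_{i,j}\Gamma(z_i/w_j)\prod_i\Gamma(\xi/z_i)}{\prod_j\Gamma(\xi/w_j)}\,
f(x,w)\,d\mu_{n-1}(w)\,d\mu(x).
$$
Then \eqref{Psi} takes the form
\begin{equation}\label{step}
\begin{gathered}
\mathrm S_n(x_0,x_n)\phi=\prod_i\Gamma(rz_i/a_n^2,\,rz_i/b_n^2)\,\mathrm Gf,\\
f(x,\cdot)=\Gamma(ra_nx^{\pm1}/b_nx_n)\,\mathrm S_{n-1}(x_0,x)\phi(\cdot,x).
\end{gathered}
\end{equation}

For $|\xi|<|z_i|<|w_j|$, the kernel of $\mathrm G^0$ has the classical expansion
\begin{equation}\label{cauchy}
\frac{\prod_j(1-\xi/w_j)}{\prod_{i,j}(1-z_i/w_j)\prod_i(1-\xi/z_i)}
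=\sum_{\lambda}s_\lambda(z)\,s_{(\lambda_1,\dots,\lambda_{n-1})}(w^{-1})\,\xi^{-\lambda_n},
\end{equation}
where $\lambda_1\geq\dots\geq\lambda_{n-1}\geq0\geq\lambda_n$. Indeed, multiply
the sum by the Vandermonde determinants in $z$ and in $w^{-1}$. By the
Cauchy--Binet formula, the result is the determinant with the columns
$z_i/(1-z_i/w_j)$ and $1/(1-\xi/z_i)$, which is a Cauchy determinant.

Write $\lambda=\nu-(k^n)$ with $\nu_n=0$ and $0\leq k\leq\nu_{n-1}$. Since
$W\xi/Z=x^2$, the sum over $k$ gives a character, and \eqref{cauchy} becomes
\begin{equation}\label{G0}
\sum_{\nu:\,\nu_n=0}\kappa^{-\nu_{n-1}}s_\nu(z)\,s_{\nu'}(w^{-1})\,\chi_{\nu_{n-1}}(x),
\qquad \nu'_j=\nu_j-\nu_{n-1}.
\end{equation}
After rescaling, $\mathrm G^0$ thus sends the orthonormal vectors
$s_{\nu'}\chi_{\nu_{n-1}}$ to multiples of $s_\nu$, with coefficients of modulus
$|z_1/w_1|^{|\nu|}$, and it annihilates their orthogonal complement. The operator
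$\mathrm G$ is $h\bullet\mathrm G^0$ with a smooth $h$. Therefore $\mathrm G$ is
bounded and strongly continuous up to $|x_0|=1$. By \eqref{step}, induction, and
dominated convergence, so is $\mathrm S_n$.

Now put $m=b_nx_n$ with $x_n\in\T$ in \eqref{move}, and let $m'\to b_n/x_n$ from
inside the disc and $|x_0|\to1$. Then $mm'\to b_n^2$, and we obtain the
reflection relation
\begin{equation}\label{refl}
\mathrm S_n(x_0,1/x_n)=\mathrm F\,\mathrm S_n(x_0,x_n),\qquad x_0,x_n\in\T.
\end{equation}
For $n=1$ it is evident.

The main identity of this section states that, for $x_0,x_n\in\T$,
\begin{equation}\label{GG}
\mathrm G^*\mathrm G=\tfrac12(1+\mathrm R),\qquad
(\mathrm Rf)(x,\cdot)=\mathrm Ff(1/x,\cdot).
\end{equation}
To prove it, we multiply $x_0$ by $\lambda^{-n}$, where $\lambda<1$ is close to
$1$, and rescale $z$ and $w$ to the unit torus. With
$\lambda_1=\lambda^{1/(n-1)}$, the resulting operator $\mathrm G_\lambda$ has the
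kernel
$$
\prod_{i,j}\Gamma(\lambda_1z_i/w_j)\prod_i\Gamma(\lambda\xi/z_i)
\Big/\prod_j\Gamma(\lambda\lambda_1\xi/w_j).
$$
The function $d_\lambda(z)=\prod_i\Gamma(r\lambda^{-2}z_i^{\pm1})$ tends to $1$
uniformly as $\lambda\to1$. The kernel of
$\mathrm G_\lambda^*d_\lambda\mathrm G_\lambda$, acting from $(x,w)$ to $(x',w')$,
is computed by \eqref{beta} with
\begin{align*}
(\alpha_i)&=(\lambda_1w'_1,\dots,\lambda_1w'_{n-1},\,\lambda\xi,\,r\lambda^{-2}),\\
(\beta_i)&=(\lambda_1/w_1,\dots,\lambda_1/w_{n-1},\,\lambda/\xi',\,r\lambda^{-2}),
\end{align*}
where $\xi'=x'Z/\kappa$. Here $\alpha/Z=rxx'$ and $\beta Z=r/xx'$, and the kernel
equals
$$
\frac{\prod_{i,j}\Gamma(\lambda_1^2w_i'/w_j)}{\Gamma(\lambda^2x'/x)}\cdot
\frac{K_{\lambda^2}(x,x')}{\Gamma(\lambda^4)}\cdot
\prod_{i=1}^n\Gamma\Big(\frac{r\alpha_i}{\lambda^2},\frac{rxx'}{\alpha_i},
\frac{r\beta_i}{\lambda^2},\frac{r}{xx'\beta_i}\Big).
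$$
At $p=q=0$, the first two factors define the operator that multiplies
$s_{\nu'}\chi_k$ by $\lambda_1^{2|\nu'|}\lambda^{2k}$ and annihilates the
orthogonal complement of these vectors. It tends strongly to $(1+\mathrm R^0)/2$.
Consequently, $\mathrm G^*\mathrm G=h\bullet(1+\mathrm R^0)/2$ with
$$
h=h_{\mathrm F}(w',w)\cdot
\frac{\varrho(x)\Gamma^\circ(x^{\pm1}x'^{\pm1})}{\Gamma^\circ(1)}\cdot
\prod_{i=1}^n\Gamma\Big(r\alpha_i,\frac{rxx'}{\alpha_i},r\beta_i,\frac{r}{xx'\beta_i}\Big)
\Big|_{\lambda=1}.
$$
The middle factor is $1$ for $x'=x^{\pm1}$. The last product is $1$ for $xx'=1$.
It is also $1$ on the diagonal $(x',w')=(x,w)$, where $\beta_i=1/\alpha_i$. Hence
$h\bullet1=1$. The operator $\mathrm R^0$ acts from the fiber over $x$ to the
fiber over $1/x$, so that $h\bullet\mathrm R^0=\mathrm R$. This proves \eqref{GG}.

For $x_0,x_n\in\T$, the gamma factors displayed in \eqref{step} have modulus one,
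and $\mathrm Rf=f$ by \eqref{refl}. Identity \eqref{GG} then gives
$\|\mathrm Gf\|=\|f\|$. By induction, $\mathrm S_n$ is an isometry.

It remains to prove that $\mathrm S_n$ is onto. We replace $(p,q)$ by
$(\varepsilon p,\varepsilon q)$ with $0\leq\varepsilon\leq1$, and pass to the
measures $\mu^0,\mu_n^0$ using the square roots of the densities. By
\eqref{mult} and \eqref{step}, this gives a family of isometries that is
continuous in $\varepsilon$ in the operator norm. At $\varepsilon=0$, formula
\eqref{G0} shows that $\prod_j\chi_{k_j}(x_j)$ is sent, up to a phase, to $s_\nu$
with $\nu_j-\nu_{j+1}=k_j$. This map is onto. The projections
$\mathrm S_n\mathrm S_n^*$ are norm continuous and equal to $1$ at
$\varepsilon=0$, so they equal $1$ for all $\varepsilon$. Thus $\mathrm S_n$ is
unitary. By \eqref{Psi2}, this includes the unitarity of $\mathrm M_c$ for
$|c|=1$.

We finally close the chain. In the variables \eqref{sigma}, put
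\begin{equation}\label{S}
(\mathrm S\psi)(\zeta_1,\dots,\zeta_N)
=\big[\mathrm S_N(x_0,x_0)\,\psi(\cdot,x_0)\big](z_1,\dots,z_N).
\end{equation}
The map $\zeta\mapsto(x_0,z)$ carries $\sigma$ to $d\mu(x_0)\,d\mu_N(z)$.
Statement (A) follows.

\section{Baxter operators and their eigenvalues}

Let $\HH'$ be a second copy of $\HH^{\otimes N}$, with the variables
$y_1,\dots,y_N$. For $\sqrt r<|\zeta|<1/\sqrt r$, the kernel
\begin{equation}\label{Q}
\prod_{j=1}^N(rz/a_j^2,\,rb_j^2/z;p,q)_\infty\,
K_{t/a_j}(x_{j-1},y_j)\,K_{rb_j/t}(x_j,y_j)
\end{equation}
defines a compact operator $\mathrm Q(\zeta):\HH'\to\HH^{\otimes N}$. Kernels of
this type occur in \cite{Zab,CDKK}; we derive the Hilbert space properties that
we need. The operator $\widetilde{\mathrm Q}(\zeta)=\mathrm Q(1/\bar\zeta)^*$ has
the kernel
$$
\prod_{j=1}^N(rz/b_j^2,\,ra_j^2/z;p,q)_\infty\,
K_{t/b_j}(x_j,y_j)\,K_{ra_j/t}(x_{j-1},y_j).
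$$
It has the same form as \eqref{Q}, with the roles of $x$ and $y$ interchanged and
$(a_j,b_j)$ replaced by $(b_j,a_{j+1})$.

The commutation relations are
\begin{equation}\label{comm}
\mathrm Q(\zeta)\widetilde{\mathrm Q}(\zeta')=\mathrm Q(\zeta')\widetilde{\mathrm Q}(\zeta),\qquad
\widetilde{\mathrm Q}(\zeta)\mathrm Q(\zeta')=\widetilde{\mathrm Q}(\zeta')\mathrm Q(\zeta).
\end{equation}
By the symmetry just noted, it suffices to check the first. The kernel of its
left-hand side is, up to normalization, a product of the integrals
$$
V\Big(\frac{t}{a_j}x_{j-1}^{\pm1},\frac{ra_j}{t'}x_{j-1}'^{\pm1},
\frac{rb_j}{t}x_j^{\pm1},\frac{t'}{b_j}x_j'^{\pm1}\Big),\qquad t'=\sqrt r\,\zeta'.
$$
Transformation \eqref{E7} with $\omega=t'/t$ interchanges $t$ and $t'$ and
produces the factor
$$
\frac{\Gamma(t^2/a_j^2,\,t'^2/b_j^2)}{\Gamma(t'^2/a_j^2,\,t^2/b_j^2)}\cdot
\frac{K_{rt/t'}(x_{j-1},x'_{j-1})}{K_{rt/t'}(x_j,x_j')}.
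$$
The second ratio cancels around the chain, and the first is absorbed by the
normalizations.

Next, $\widetilde{\mathrm Q}(\zeta)=G_-(z)\mathrm U$, where $\mathrm U$ has the
kernel
$$
\prod_j\frac{K_{c_j}(x_j,y_j)}{\Gamma(c_j^2)}\,K_{d_j}(x_{j-1},y_j),\qquad
c_j=t/b_j,\quad d_j=ra_j/t.
$$
We claim that {\em $\mathrm U$ tends strongly to a unitary operator as
$t\to b_N$.} Regard $c_j$ and $d_j$ as independent parameters. Then
$\mathrm U=h\bullet\bigotimes_j\mathrm M^0_{c_j}$ is strongly continuous up to
$|c_j|=1$. At $c_N=1$, the variables $y_N$ and $x_N$ are identified, which opens
the cycle. If $\mathrm K_j$ denotes multiplication by $K_{d_j}(x_{j-1},x_j)$ and
$\mathrm M_{c_j}$ acts on the $j$th variable, then
$$
\mathrm U=\mathrm K_1\mathrm M_{c_1}\mathrm K_2\mathrm M_{c_2}\cdots
\mathrm K_{N-1}\mathrm M_{c_{N-1}}\mathrm K_N .
$$
For $|c_j|=1$ and $|d_j|=r$ each factor is unitary, which proves the claim. In
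particular, the operators $\widetilde{\mathrm Q}(\zeta)$ have no common null
vector. By analyticity, this remains true if $\zeta$ is restricted to $\T$.

For $\zeta\in\T$, the operators
$\left(\begin{smallmatrix}0&\mathrm Q(\zeta)\\
\widetilde{\mathrm Q}(\zeta)&0\end{smallmatrix}\right)$ are compact and
self-adjoint, and they commute by \eqref{comm}. Their nonzero joint eigenvalues
occur in pairs $\pm E(\zeta)$, with the eigenvectors $(\psi,\pm\psi')$. We
conclude that $\HH^{\otimes N}$ has an orthonormal basis $\mathcal B$ of vectors
$\psi$ for which
\begin{equation}\label{eig}
\widetilde{\mathrm Q}(\zeta)\psi=E(\zeta)\psi',\qquad
\mathrm Q(\zeta)\psi'=E(\zeta)\psi,\qquad \|\psi'\|=1,\quad E\not\equiv0.
\end{equation}
The function $E$ is holomorphic for $\sqrt r<|\zeta|<1/\sqrt r$ and real on $\T$.
The change $\zeta\to-\zeta$ multiplies both operators by the involution that
reverses the signs of all variables, so $E$ is even or odd. Taking $\zeta\in\T$
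in \eqref{eig}, we see that $\psi$ and $\psi'$ are holomorphic in the domain
stated in (B).

We derive the Baxter equation by the triangularity argument of Baxter and of
Pasquier and Gaudin \cite{PG}. The part of \eqref{Q} containing $x=x_j$ is
$$
k_j(t)=K_{\sqrt q/X_j}(x,y_{j+1})\,K_{\sqrt q/Y_j}(x,y_j).
$$
The difference equation for $\Gamma$ and Cramer's rule give
\begin{gather*}
D_j^\epsilon K_{\sqrt q/X}(x,y)=X^{-1}x^\epsilon\langle y|Xx^{-\epsilon}\rangle K_{1/X}(x,y),\\
K_{q/X}(x,y)=X^{-2}\langle y|Xx\rangle\langle y|Xx^{-1}\rangle K_{1/X}(x,y),\\
\sum_{\epsilon=\pm1}\frac{x^\epsilon\langle y|Xx^{-\epsilon}\rangle}{\theta(x^{2\epsilon};p)}\,
|Xx^\epsilon\rangle=X\theta(X^{-2};p)\,|y\rangle .
\end{gather*}
Hence the $2\times2$ matrix $\ell_j$ obtained by applying $\mathrm L_j$ to
$k_j(t)$ satisfies
\begin{align*}
\ell_j|y_{j+1}\rangle&=-X_j\theta(Y_j^{-2};p)\,k_j(\sqrt q\,t)\,|y_j\rangle,\\
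\langle y_j|\ell_j&=Y_j\theta(X_j^{-2};p)\,k_j(t/\sqrt q)\,\langle y_{j+1}|.
\end{align*}
Since $\langle y_1|y_1\rangle=0$, the matrix $\ell_1\cdots\ell_N$ is triangular in
a basis starting with $|y_1\rangle$, and these relations give its diagonal
entries. Taking the trace and restoring the normalization, we obtain the identity
of kernels
\begin{equation}\label{TQ}
\mathrm T(z)\mathrm Q(\zeta)=\Delta_+(z)\mathrm Q(\sqrt q\,\zeta)
+\Delta_-(z)\mathrm Q(\zeta/\sqrt q).
\end{equation}

Let $\zeta\in\T$ and $x\in\T^N$. Each kernel in \eqref{TQ} contains, for every
$j$, four factors $\Gamma(\alpha_iy_j^{\pm1})$ with
$|\alpha_i|\leq|r/q|^{1/2}$. If $p<q$, then $|\alpha_i|<1$, and we can integrate
\eqref{TQ} against $\psi'$ directly.

For $|p|=|q|$ we need a small continuation. Partial fractions give
$$
\int_\T\frac{\chi_k(y)\,d\mu^0(y)}{\prod_{i=1}^4(1-\alpha_iy^{\pm1})}
=\sum_{i=1}^4\frac{\alpha_i^{k+3}}
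{\prod_{i'\neq i}(\alpha_i-\alpha_{i'})(1-\alpha_i\alpha_{i'})}.
$$
After multiplication by $\prod_{i<i'}(1-\alpha_i\alpha_{i'})$, this is a
polynomial, and it is $O(R^k)$ on every polydisc of radius less than $R$. The
rest of the integrand, including $\psi'$, is holomorphic near $\T^N$, so its
coefficients in the basis of characters decrease exponentially. Thus the integral,
multiplied by the factors $1-\alpha_i\alpha_{i'}$, continues holomorphically
across $|\alpha_i|=1$. For the kernel \eqref{Q} these factors are
$$
1-rz/a_j^2,\qquad 1-rb_j^2/z,\qquad 1-rb_ja_j^{-1}x_{j-1}^{\pm1}x_j^{\pm1}.
$$
The first two are already present in \eqref{Q}. Therefore $E$ is holomorphic near
the closed annulus, and $\psi$ is holomorphic near generic boundary points of its
domain. We integrate \eqref{TQ} against the fixed function $\psi'$ with $p$
replaced by $\varepsilon p$, and let $\varepsilon\uparrow1$ at a generic $x$.

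In both cases, we find $\mathrm T(z)\psi=\tau(z)\psi$, where $\tau$ is defined by
\eqref{Bax}. Evaluation at a generic $x$ shows that $\tau\in\Theta$. The function
$\Delta_+$ has no zeros for $|z|\leq1$, and $\Delta_-$ has none for $|z|\geq1$.
Equation \eqref{Bax} therefore extends $E$ holomorphically to $\C^*$. {\em Every
eigenvalue in \eqref{eig} is a Baxter function.}

The eigenvalues also satisfy the quantum Wronskian relation
\begin{equation}\label{Wr}
\begin{gathered}
E(\zeta)E(r\zeta)-\varphi(z)E(\sqrt p\,\zeta)E(\sqrt q\,\zeta)=G_+(pqz)G_-(z),\\
\varphi(z)=A(-z)^{-N}\prod_{k=1}^{2N}(1-rz/\gamma_k).
\end{gathered}
\end{equation}
Its hyperbolic analogue is in \cite{BT}, and the idea of deriving it from the
Baxter equation is attributed to Smirnov in \cite{Tes}. Denote the left-hand side
by $C(\zeta)$. Equation \eqref{Bax} at $\zeta$ and at $\sqrt p\,\zeta$ gives
\begin{equation}\label{Cw}
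E(\zeta)E(\sqrt p\,\zeta)\Big[\frac{(-z)^N}{A}\tau(pz)-\tau(z)\Big]
=\frac{\Delta_+(z)}{\varphi(z)}C(\zeta)-\Delta_-(z)C(\zeta/\sqrt q).
\end{equation}
The left-hand side vanishes. The product $G_+(pqz)G_-(z)$ solves the resulting
first-order equation and has no zeros for $r<|z|<r^{-3}$. The ratio of $C$ to
this product is thus invariant under $\zeta\to\sqrt q\,\zeta$ and has no poles, so
it is constant. At $\zeta=b_N/\sqrt r$ we have $\varphi=0$, and hence
$C=|E(\zeta)|^2$ because $E$ is real on $\T$. The unitarity of $\mathrm U$ gives
$|E(\zeta)|^2=|G_-(z)|^2=G_+(pqz)G_-(z)$ at this point. This proves \eqref{Wr}.

Relation \eqref{Wr} shows that {\em an eigenvalue $E$ cannot vanish on a whole
orbit $\{\zeta_0(\sqrt q)^k:k\in\mathbb Z\}$.} It also implies that $E$ solves the
modular partner of \eqref{Bax}, with $p$ and $q$ interchanged. Indeed, by the
partner of \eqref{Cw}, the corresponding ratio $\tilde\tau$ is quasiperiodic with
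the nome $q$, and a pole of $\tilde\tau$ would force $E$ to vanish on an orbit.

\section{A factorization of the eigenfunctions}

The link between $\mathrm S$ and $\mathrm Q$ is that the spectral parameter of
$\mathrm Q$ behaves as one more separated variable. This is in the spirit of
\cite{KS} and of the layer operators of \cite{DKM}.

Let $x_0$ and $x_n$ be independent again, and let
$$
|t|=\sqrt r,\qquad u=t^2/r,\qquad 1<|x_0|<r^{-1/2},\qquad |x_n|=1.
$$
Denote by $\Psi'_{n+1}$ the kernel \eqref{Psi} with the variables
$y_1,\dots,y_n\in\T$ in place of $x_1,\dots,x_n$ and with the parameters
$$
(c_1,\dots,c_{2n})=(a_1,b_1,\dots,a_n,b_n),\qquad l=tx_0/r.
$$
For $z\in\T_n(x_0x_nA_n)$, we have the exchange relation
\begin{equation}\label{exch}
\Big[\mathrm S_n(x_0,x_n)\prod_{j=1}^n\Gamma\Big(\frac{ru}{b_j^2}\Big)
K_{t/a_j}(x_{j-1},y_j)K_{rb_j/t}(x_j,y_j)\Big](z)=\Psi'_{n+1}(z_1,\dots,z_n,u).
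\end{equation}
The end parameter on the right-hand side is $tx_n$.

For $n=1$, relation \eqref{exch} follows by substituting $z_1=x_0x_1a_1b_1$ in
\eqref{Psi2}. Let $n\geq2$, and write
$$
a=a_n,\quad m=b_nx_n,\quad y=y_n,\quad z_{n+1}=u,\quad f=\Psi_n'.
$$
We apply \eqref{step} and the induction hypothesis on the left and \eqref{Psi} on
the right. After cancelling the common factor
$\Gamma(rb_ny^{\pm1}/tx_n)\prod_{i\leq n+1}\Gamma(rz_i/b_n^2)$, the relation to be
proved becomes
\begin{multline}\label{red}
\Gamma\Big(\frac{rmy^{\pm1}}{t}\Big)\prod_{i\leq n}\Gamma\Big(\frac{rz_i}{a^2}\Big)
\int_\T K_{t/a}(x,y)\,\Gamma\Big(\frac{rax^{\pm1}}{m}\Big)
\prod_{i\leq n}\Gamma\Big(\frac{amx}{z_i}\Big)\\
\times\int_{W}\prod_{j=1}^{n-1}\frac{\prod_{i\leq n}\Gamma(z_i/w_j)}{\Gamma(amx/w_j)}\,
f(w,u)\,d\mu_{n-1}(w)\,d\mu(x)\\
=\prod_{i\leq n+1}\Gamma\Big(\frac{tmy}{z_i}\Big)
\int_{W'}\prod_{j=1}^n\frac{\Gamma(rw'_j/a^2)\prod_{i\leq n+1}\Gamma(z_i/w'_j)}
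{\Gamma(tmy/w'_j)}\,f(w')\,d\mu_n(w').
\end{multline}
Here $W=\kappa x$, $W'=\kappa\,aty/r$, and $Z=z_1\cdots z_n=\kappa am$, with
$\kappa=x_0A_{n-1}$. The arguments $(w,u)$ and $w'$ of $f$ have the end parameters
$tx$ and $ay$. The function $f$ itself depends on neither $a$ nor $m$.

We first move $a$ and $m$ to a region where all the integrals below can be taken
over tori. Write $|x_0|=r^{-\delta}$ with $0<\delta<1/2$. Multiply $a$, $m$, and
$z_1,\dots,z_n$ by $r^{s/3}$, $r^{7s/6}$, and $r^{3s/2n}$, respectively, where
$0\leq s\leq1$. Then, for $i\leq n$,
$$
|z_i|=r^{(3s/2-\delta)/n},\qquad |w_j|=r^{-\delta/(n-1)},\qquad
|w_j'|=r^{(s/3-1/2-\delta)/n}.
$$
For all these $s$, the points $(w,u)$ and $w'$ lie in the domain of $f$, and the
numbers
$$
\frac ta,\ \frac{ra}{m},\ \frac{am}{z_i},\ \frac{z_i}{w_j},\ \frac{pq\,w_j}{am},\
\frac{rw_j'}{a^2},\ \frac{z_i}{w'_j},\ \frac{u}{w'_j},\ \frac{pq\,w'_j}{tm},\
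\frac{rm}{t},\ \frac{rz_i}{a^2},\ \frac{tm}{z_i},\ \frac{tm}{u}
$$
have modulus less than one. The inequalities are linear in $s$, so it is enough
to check them at $s=0$ and $s=1$. Both sides of \eqref{red} are therefore analytic
in $s$, and we may assume that $s$ is close to $1$.

Put $m_0=am/rt$, which has modulus one at $s=1$. It is the end parameter of the
torus $\T_n(Z/pq)$, whose radius at $s=1$ is $r^{-(1/2+\delta)/n}$. The conditions
of \eqref{move} hold for the passage from this torus to both $(w,u)$ and $w'$.
Hence, at each of these points $\eta$, with the end parameter $m'$,
$$
f(\eta)=\int_{Z/pq}e_v(\eta)f(v)\,d\mu_n(v),\qquad
e_v(\eta)=\frac{\prod_{i,j}\Gamma(\eta_i/v_j)}{\Gamma(m'/m_0)}
\prod_{j=1}^n\frac{\Gamma(rv_j/m_0m')}{\Gamma(r\eta_j/m_0m')}.
$$
It suffices to prove \eqref{red} with $e_v$ in place of $f$.

On the left-hand side $m'=tx$, and
$$
e_v(w,u)=\Gamma\Big(\frac{amx^{\pm1}}{u}\Big)\prod_{j=1}^{n-1}\Gamma\Big(\frac{amx}{w_j}\Big)
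\prod_{k=1}^n\Gamma\Big(\frac{u}{v_k},\frac{pq\,v_k}{amx}\Big)
\prod_{j,k}\Gamma\Big(\frac{w_j}{v_k}\Big).
$$
The factors $\Gamma(amx/w_j)$ cancel; this is the reason for the choice of $m_0$.
The integral over $w$ is now \eqref{beta} with $\alpha_i=z_i$ and $\beta_k=1/v_k$.
It equals
$$
\prod_{i,k\leq n}\Gamma(z_i/v_k)\prod_{i\leq n}\Gamma(am/xz_i)\prod_{k\leq n}\Gamma(pq\,v_kx/am).
$$
The left-hand side of \eqref{red} thus becomes
\begin{multline}\label{common}
\Gamma\Big(\frac{rmy^{\pm1}}{t}\Big)\prod_{i\leq n}\Gamma\Big(\frac{rz_i}{a^2}\Big)
\prod_{i\leq n+1}\prod_{k\leq n}\Gamma\Big(\frac{z_i}{v_k}\Big)\\
\times\int_\T K_{t/a}(x,y)\,\Gamma\Big(\frac{rax^{\pm1}}{m}\Big)
\prod_{i\leq n+1}\Gamma\Big(\frac{amx^{\pm1}}{z_i}\Big)
\prod_{k\leq n}\Gamma\Big(\frac{pq\,v_kx^{\pm1}}{am}\Big)d\mu(x).
\end{multline}

On the right-hand side $m'=ay$, and
$$
e_v(w')=\Gamma\Big(\frac{rm}{ty}\Big)\prod_{j,k}\Gamma\Big(\frac{w'_j}{v_k}\Big)
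\prod_{j=1}^n\frac{\Gamma(a^2my/tw_j')}{\Gamma(a^2my/tv_j)}.
$$
The integral over $w'$ is of the form \eqref{rains}, with $\omega=am$ and
$$
(\alpha_i)=\Big(z_1,\dots,z_{n+1},\frac{a^2my}{t}\Big),\qquad
(\beta_i)=\Big(\frac1{v_1},\dots,\frac1{v_n},\frac{r}{a^2},\frac{pq}{tmy}\Big).
$$
The transformed parameters are $am/z_i$, $t/ay$, $pq\,v_k/am$, $ra/m$, and $ty/a$.
They lie in the unit disc and give exactly the integral in \eqref{common}. The
prefactor $\prod\Gamma(\alpha_i\beta_k)$ is
$$
\frac{\Gamma(rmy/t)}{\Gamma(ru/a^2)}\prod_{k\leq n}\Gamma\Big(\frac{a^2my}{tv_k}\Big)
\prod_{i\leq n+1}\frac{\Gamma(rz_i/a^2)\prod_{k\leq n}\Gamma(z_i/v_k)}{\Gamma(tmy/z_i)}.
$$
Together with the remaining factors, it gives the first line of \eqref{common}.
This proves \eqref{red} and hence \eqref{exch}.

We now take $n=N$ and $t=\sqrt r\,\zeta_{N+1}$. The product in the brackets in
\eqref{exch} is the kernel \eqref{Q} divided by $G_+(z_{N+1})$. We integrate
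\eqref{exch} against the function $\psi'$ from \eqref{eig} and let $x_0\to x_N$.
The left-hand side converges by the strong continuity of $\mathrm S_N$. The
right-hand side converges uniformly, since its argument stays inside
$\mathcal D_{N+1}$. We obtain
$$
(\mathrm S\psi)(\zeta_1,\dots,\zeta_N)\,\frac{E(\zeta_{N+1})}{G_+(z_{N+1})}
=\int_{\T^N}\Psi'_{N+1}(z_1,\dots,z_{N+1})\,\psi'(y)\prod_jd\mu(y_j),
$$
where the parameter of $\Psi'_{N+1}$ is
$l=\zeta_1\cdots\zeta_{N+1}/(\sqrt r\sqrt A)$. The right-hand side is symmetric in
all $N+1$ variables $\zeta_j$. Dividing by $\prod_{j\leq N+1}E(\zeta_j)/G_+(z_j)$,
we get a symmetric function that does not depend on $\zeta_{N+1}$. It is
therefore constant, and the constant is nonzero by (A). {\em Formula \eqref{fact}
holds for every $\psi\in\mathcal B$.}

Since $\mathrm S_N$ is unitary, the eigenfunctions are given by
\begin{equation}\label{psi}
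\psi(\cdot,x_0)=c_E\,\mathrm S_N(x_0,x_0)^*\prod_{j=1}^N\frac{E(\zeta_j)}{G_+(z_j)}.
\end{equation}
For example, if $N=2$ and $a_j=b_j=1$, the Fourier transformation in \eqref{Psi2}
is the identity, and
$$
\psi(\zeta_1/\zeta_2,\,\zeta_1\zeta_2)=c_E\prod_{j=1}^2
\frac{E(\zeta_j)}{(r\zeta_j^{\pm2};p,q)_\infty^2}.
$$

\section{Matrix elements and a description of the spectrum}

Determinant formulas of the following kind were obtained for the Toda chain by
Smirnov \cite{Smi}. Up to a positive constant, the density of $\sigma$ is the
product of
$$
\theta(Z/A;p)\prod_{i<j}z_j\theta(z_i/z_j;p)\qquad\text{and}\qquad
\theta(A/Z;q)\prod_{i<j}z_j^{-1}\theta(z_j/z_i;q),
$$
where $Z=z_1\cdots z_N$. Both expressions are antisymmetric. In each variable,
the first belongs to $\Theta$. The second belongs to the $N$-dimensional space
$\widetilde\Theta$ of holomorphic functions with $g(z/q)=A^{-1}(-z)^Ng(z)$. They
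are thus equal to $\det e_i(z_j)$ and $\det\tilde e_i(z_j)$ for suitable bases
$e_i$ of $\Theta$ and $\tilde e_i$ of $\widetilde\Theta$. For $k\in\mathbb Z$, put
$$
\mathsf D_k(E_1,E_2)=\det_{1\leq i,j\leq N}\int_\T\zeta^k\,e_i(z)\,\tilde e_j(z)\,
\frac{E_1(\zeta)E_2(\zeta)}{G_+(z)G_-(z)}\,\frac{d\zeta}{2\pi\ii\zeta}.
$$

Let $\psi_1,\psi_2\in\mathcal B$ have the eigenvalues $E_1,E_2$, and choose their
phases so that $c_{E_1},c_{E_2}>0$. By (A), multiplication by $x_N^k$ becomes
multiplication by $A^{-k/2}\prod_j\zeta_j^k$. On $\T$, the $E_i$ are real and
$G_-=\overline{G_+}$. Formula \eqref{fact} and the integration of a product of two
determinants therefore give
\begin{equation}\label{ff}
\int_{\T^N}x_N^k\,\overline{\psi_1(x)}\,\psi_2(x)\prod_jd\mu(x_j)
=\frac{A^{-k/2}\,\mathsf D_k(E_1,E_2)}{\sqrt{\mathsf D_0(E_1,E_1)\,\mathsf D_0(E_2,E_2)}}.
\end{equation}
The same computation fixes the constant in \eqref{fact} and \eqref{psi}:
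$$
c_E^{-2}=\tfrac12(p;p)_\infty^N(q;q)_\infty^N\,\mathsf D_0(E,E).
$$

To complete the proof of (B) and (C), we must show that each Baxter function
occurs exactly once in $\mathcal B$. Let $E_1$ be an arbitrary Baxter function and
$E_2$ an eigenvalue from \eqref{eig}, with the corresponding
$\tau_1,\tau_2\in\Theta$. For $g\in\widetilde\Theta$, the function
$$
J(\zeta)=g(z)\,\frac{E_1(\sqrt q\,\zeta)E_2(\zeta)-E_1(\zeta)E_2(\sqrt q\,\zeta)}
{G_+(qz)\,G_-(z)}
$$
is holomorphic for $1\leq|z|\leq|q|^{-1}$. The two Baxter equations give
\begin{equation}\label{J}
g(z)\big(\tau_1(z)-\tau_2(z)\big)\frac{E_1(\zeta)E_2(\zeta)}{G_+(z)G_-(z)}
=J(\zeta)-J(\zeta/\sqrt q).
\end{equation}

Suppose first that $\tau_1=\tau_2$, and take $g\neq0$. Then $J$ is an elliptic
function without poles. It vanishes at a zero of $g$, so $J=0$. The ratio
$E_1/E_2$ is thus invariant under $\zeta\to\sqrt q\,\zeta$. It has no poles,
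because $E_2$ does not vanish on an orbit. Hence $E_1$ is proportional to $E_2$.
By \eqref{fact} and (A), it follows in particular that different vectors of
$\mathcal B$ have different $\tau$.

Suppose now that $\tau_1\neq\tau_2$. The integral of \eqref{J} over $\T$ with the
measure $d\zeta/\zeta$ vanishes for every $g$. This is a nontrivial linear
relation between the rows of the matrix in $\mathsf D_0(E_1,E_2)$, so that
$\mathsf D_0(E_1,E_2)=0$. In other words, the function
$$
\Phi(\zeta_1,\dots,\zeta_N)=\prod_{j=1}^NE_1(\zeta_j)/G_+(z_j)
$$
is orthogonal to $\mathrm S\psi_2$ in $L^2(\T^N,\sigma)$.

Assume that $E_1$ is not proportional to any eigenvalue. By the two cases above,
$\Phi$ is orthogonal to the whole range of $\mathrm S$. Since $E_1$ is even or odd,
$\Phi$ is a continuous function of $(x_0,z)$. Put
$$
\phi(x_0)=\mathrm S_N(x_0,x_0)^*\,\Phi(x_0,\cdot)\in\HH^{\otimes(N-1)}.
$$
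By Sec. 3, $\phi$ is bounded and weakly continuous on $\T$. It is orthogonal to
$\HH^{\otimes N}$, that is, to all vector functions invariant under
$x_0\to1/x_0$. Therefore $\phi(x_0)=-\phi(1/x_0)$ for all $x_0$, and $\phi(1)=0$.
The unitarity of $\mathrm S_N(1,1)$ now forces $\Phi$ to vanish on the set
$\zeta_1\cdots\zeta_N=\sqrt A$. This is impossible for $N\geq2$, because $E_1$ has
only finitely many zeros on $\T$. Every Baxter function is thus proportional to an
eigenvalue, and statements (B) and (C) are proved with $\{\psi_E\}=\mathcal B$.

\section{Conclusion}

The periodic chain of the elliptic modular double with real spins has been
reduced to the single difference equation \eqref{Bax}. Its even and odd
holomorphic solutions label a complete orthonormal system of eigenfunctions.
Formula \eqref{psi} reconstructs these functions, and \eqref{ff} gives the matrix
elements of a spin variable between any two of them. The operators $\mathrm S$ and
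$\mathrm Q$ are symmetric in $p$ and $q$, and so is the basis. For $|p|=|q|$, the
argument of Sec. 4 shows that the basis also diagonalizes the modular partner of
$\mathrm T(z)$. For $p<q$, we have proved the partner equation for $E$, but we
have not continued $\psi_E$ to the larger domain needed to apply the partner
operator.

If $a_j=b_j=1$ and $\sqrt r<\zeta<1/\sqrt r$, the kernel \eqref{Q} is positive. Up
to a scalar factor, it is the diagonal-to-diagonal transfer matrix of the model of
\cite{BS}. For its Perron--Frobenius eigenvalue $E_1=E_2$, formula \eqref{ff}
gives all Fourier coefficients of the distribution of one spin on an infinite
cylinder of circumference $N$. This is an exact lattice counterpart of the
formula proposed by Lukyanov \cite{Luk} for the sinh-Gordon model. The behavior of
these determinants for large $N$ is a natural next question. It would also be
interesting to treat open chains, where we expect the root system $C_N$ to
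replace $A_{N-1}$.

\end{document}
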